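\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate,cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\Z}{\mathbb{Z}}

\title{\bf Distance-regular Cayley graphs over abelian groups of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miklavi\v{c} and Poto\v{c}nik asked for a description of the distance-regular Cayley graphs over a given class of groups. For abelian groups, the published answers require rank at most two or a minimality condition on the connection set. We give an answer in arbitrary rank. There is an absolute constant $C$ such that, if the exponent of an abelian group has more than $Cd$ prime factors counted with multiplicity, then every distance-regular Cayley graph of diameter $d\geq3$ over it is a cycle, a Hamming graph, or an imprimitive graph of one of three types with $d\leq4$. The same holds in every diameter $d\geq 3$ if the group has rank $r$ and its exponent has more than $Cr^2$ prime factors. The three imprimitive types do not occur over groups of odd order. For each fixed rank, only $O(x/\log x)$ exponents up to $x$ admit any further example, and this order of magnitude is best possible from rank nine on.

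\medskip
\noindent{\bfseries Keywords:} Distance-regular graph, Cayley graph, Schur ring, Hamming graph, multiplier

\noindent{\bfseries MSC:} 05E30, 05C25, 05C50
\end{abstract}

\section{Introduction}\label{sec:1}

A connected graph is distance-regular if its distance relations form an association scheme. Such graphs link algebraic combinatorics with coding theory and finite geometry \cite{BCN89,DKT16}, and many of the known families are Cayley graphs over abelian groups.

All groups in this paper are finite and written additively. For an abelian group $G$ and a subset $S=-S$ of $G\setminus\{0\}$, the \textit{Cayley graph} $\Cay(G,S)$ has vertex set $G$, with $x$ adjacent to $y$ when $x-y\in S$. The following problem is due to Miklavi\v{c} and Poto\v{c}nik \cite{MP07}; see also \cite[Problem 71]{DKT16}.

\begin{problem}\label{prob}
Given a class of groups, find all distance-regular Cayley graphs over its members.
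\end{problem}

Cyclic groups were settled in \cite{MP03}. Leifman and Muzychuk \cite{LM05} treated strongly regular graphs over $\Z_{p^s}\oplus\Z_{p^s}$, and Miklavi\v{c} and \v{S}parl \cite{MS14} treated abelian groups under a minimality condition on $S$. Zhan, Huang and Lu solved the problem for $\Z_{p^s}\oplus\Z_p$ \cite{ZLH23} and for $\Z_n\oplus\Z_p$ \cite{ZHL26}, where $p$ is an odd prime, and singled out general abelian groups as the main challenge.

The known examples of higher rank suggest what to expect in diameter at least three. The Hamming graph $H(d,N)$ is a Cayley graph over $\Z_N^d$ for every $N$. In contrast, the forms graphs, the halved cubes and the Golay code graphs are defined over elementary abelian groups, and the Doob graphs over groups of exponent four. We show that, apart from cycles and three types of small diameter, only Hamming graphs can occur once the exponent has many prime factors.

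We say that a distance-regular graph is of \textit{design type} if it is bipartite of diameter $3$, antipodal of diameter $3$, or both bipartite and antipodal of diameter $4$. These are the three types studied in \cite[Sections 5 and 6]{ZHL26}; over groups they are closely tied to difference sets and relative difference sets \cite{DJ21}. Let $\Omega(n)$ be the number of prime factors of $n$, counted with multiplicity. Our main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $G$ be an abelian group of exponent $n$, let $p$ be the least prime divisor of $n$, and let $r$ be the rank of the Sylow $p$-subgroup of $G$. Let $\Gamma=\Cay(G,S)$ be distance-regular with diameter $d\geq3$. If
\begin{equation}\label{eq:hyp}
\Omega(n)>Cd\qquad\mbox{or}\qquad n>p^{Cr^2},
\end{equation}
then one of the following holds:
\begin{enumerate}[(i)]\setlength{\itemsep}{0pt}
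\item $\Gamma$ is a cycle;
\item $G=U_1\oplus\cdots\oplus U_d$ for subgroups $U_i$ of equal order $N$, and $S=\bigcup_iU_i\setminus\{0\}$, so that $\Gamma$ is the Hamming graph $H(d,N)$;
\item $\Gamma$ is of design type, and $|G|$ is even.
\end{enumerate}
\end{theorem}

The second condition in \eqref{eq:hyp} concerns only the group, and it holds whenever $\Omega(n)>Cr^2$. Since the graphs in (i) and (ii) are distance-regular, we get an exact answer in odd order.

\begin{corollary}\label{cor:odd}
Let $G$ be an abelian group of odd order, and let $\Gamma$ be a connected Cayley graph over $G$ of diameter $d\geq3$. If \eqref{eq:hyp} holds, then $\Gamma$ is distance-regular if and only if it is a cycle or a Hamming graph.
\end{corollary}

For each fixed rank, the theorem applies to almost every exponent.

\begin{corollary}\label{cor:count}
Let $f_r(x)$ count the integers $n\leq x$ such that some abelian group of exponent $n$ and rank at most $r$ has a distance-regular Cayley graph of diameter at least $3$ that is not a cycle, a Hamming graph or a graph of design type. Then $f_r(x)=O_r(x/\log x)$. For $r\geq9$, this is the exact order of magnitude.
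\end{corollary}

Theorem \ref{thm:main} rests on two results of independent interest. The first shows that a single prime controls the valency. Write $G[p]=\{g\in G\mid pg=0\}$.

\begin{theorem}\label{thm:valency}
Let $\Gamma=\Cay(G,S)$ be a distance-regular Cayley graph over an abelian group, with valency $k\geq3$ and diameter $d\geq3$. Suppose that $\Gamma$ is neither of design type nor as in Theorem \ref{thm:main}(ii). Then, for every prime $p$ dividing $|G|$,
\[
k\leq|G[p]|^{300}\qquad\mbox{and}\qquad |G|\leq|G[p]|^{400d}.
\]
\end{theorem}

The second shows that the antipodal covers of odd prime index, for which necessary conditions were derived in \cite{ZHL26}, do not exist over any abelian group.

\begin{theorem}\label{thm:index}
If a Cayley graph over an abelian group is an antipodal distance-regular graph of design type, then the size of its antipodal classes is a power of $2$.
\end{theorem}

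The hypothesis $d\geq3$ in Theorem \ref{thm:main} is needed, since every $\Z_n\oplus\Z_n$ carries a Latin square graph. Case (iii) is also needed: Dillon \cite{Dil90} found difference sets $D=-D$ in $\Z_{2^a}\oplus\Z_{2^a}$ for arbitrarily large $a$, and $D\times\{1\}$ then defines a bipartite distance-regular Cayley graph of diameter $3$ over $\Z_{2^a}\oplus\Z_{2^a}\oplus\Z_2$. Our constants are large (we get $C=6\cdot10^6$) and have not been optimized, so the exact classifications cited above are not consequences of our results. Problem \ref{prob} remains open for groups that fail \eqref{eq:hyp}, in particular for elementary abelian groups.

The proof runs as follows. The multiplier theorems of Schur and Wielandt give many pairs of elements of $S$ whose difference lies in a small subgroup. Hence one of the parameters $\lambda,\mu$ is close to $k$. We show that $\mu$ cannot be so large outside design type. If $\lambda$ is large, then $S\cup\{0\}$ is a union of a few subgroups. These are either independent, which gives a Hamming graph, or contain a projective plane, which forces the exponent to be prime.

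Section \ref{sec:2} collects known facts. Sections \ref{sec:3} and \ref{sec:4} deal with large $\mu$ and large $\lambda$, respectively. Theorem \ref{thm:index} is proved in Section \ref{sec:5}, and the remaining results in Section \ref{sec:6}.

\section{Distance-regular graphs and Schur rings}\label{sec:2}

\subsection{Distance-regular graphs}

Let $\Gamma$ be a distance-regular graph with $v$ vertices, valency $k$, diameter $d$ and distance function $\partial$. We use the notation $b_i,c_i,k_i,p^h_{ij}$ of \cite{BCN89}, with $\lambda=a_1$ and $\mu=c_2$. The matrix of the distance-$i$ graph $\Gamma_i$ is $A_i$, and $A=A_1$. The number of walks of a given length between two vertices depends only on their distance. By \cite[Section 4.1]{BCN89}, we have $k_{i+1}=k_ib_i/c_{i+1}$, the $c_i$ are non-decreasing, and
\begin{equation}\label{eq:bc}
b_i\geq c_j\quad\mbox{whenever } i+j\leq d.
\end{equation}
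In particular, $k_i\geq k$ for $0<i<d$.

Let $\theta$ be an eigenvalue of $\Gamma$ with multiplicity $m_\theta$ and standard sequence $(u_i(\theta))$. The orthogonal projection $E_\theta$ onto its eigenspace satisfies
\begin{equation}\label{eq:spec}
E_\theta(x,y)=\frac{m_\theta}{v}u_{\partial(x,y)}(\theta),\quad A_iE_\theta=k_iu_i(\theta)E_\theta,\quad \sum_{i=0}^dk_iu_i(\theta)^2=\frac v{m_\theta}.
\end{equation}
Here $u_0(\theta)=1$ and $u_i(k)=1$. Also, $-k$ is an eigenvalue only if $\Gamma$ is bipartite, and then $u_i(-k)=(-1)^i$.

\begin{lemma}\label{lem:known}
Suppose that $k\geq3$ and $d\geq3$.
\begin{enumerate}[(i)]\setlength{\itemsep}{0pt}
\item {\rm(\cite{G88}, \cite[Theorem 5.3.2]{BCN89})} If $\theta\neq\pm k$, then $k\leq\frac12(m_\theta-1)(m_\theta+2)$. In particular, $m_\theta\geq\sqrt k$.
\item {\rm(\cite[Theorem 4.2.1]{BCN89} and its proof)} If $\Gamma_i$ is disconnected for some $i\geq1$, then either $\Gamma$ is bipartite and the components of $\Gamma_i$ are its two halves, or $\Gamma$ is antipodal and $i=d$.
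\item {\rm(\cite[Propositions 4.2.2 and 5.6.1]{BCN89})} If $\Gamma$ is antipodal, then $b_i=c_{d-i}$ for all $i\neq\lfloor d/2\rfloor$. If it is not, then $k\leq k_d(k_d-1)$.
\item {\rm(\cite{BB80})} The association scheme of $\Gamma$ has at most two $P$-polynomial orderings.
\end{enumerate}
\end{lemma}

\begin{lemma}[{Metsch \cite{M91}; see \cite[Section 9]{DKT16}}]\label{lem:Metsch}
Let $d\geq2$, and let $M$ be a positive integer with
\[
\lambda>(2M-1)(\mu-1)-1,\qquad k<(M+1)(\lambda+1)-\tfrac12M(M+1)(\mu-1).
\]
Call a maximal clique a line if it has at least $\lambda+2-(M-1)(\mu-1)$ vertices. Then every edge lies in a unique line, and every vertex lies in at most $M$ lines.
\end{lemma}

\subsection{Schur rings and multipliers}

Let $\Gamma=\Cay(G,S)$ be distance-regular, with $G$ abelian of exponent $n$, and let $S_i$ be the set of elements at distance $i$ from $0$. We write $[g]$ for the basis element of $\Z G$ given by $g\in G$, and $\underline X=\sum_{g\in X}[g]$. The elements $\underline{S_0},\ldots,\underline{S_d}$ span a Schur ring \cite[Proposition 3.6]{MP03}. Schur's multiplier theorem \cite[Theorem 23.9]{W64} says that, for every integer $u$ prime to $n$, the map $g\mapsto ug$ permutes the sets $S_i$.

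\begin{lemma}\label{lem:mult}
Suppose that $k\geq3$ and $d\geq3$. Then
\begin{enumerate}[(i)]\setlength{\itemsep}{0pt}
\item $u^2S=S$ for every integer $u$ prime to $n$;
\item every element of $S$ has order at most $k^4$, and every prime power dividing $n$ is at most $k^4$;
\item $\mu\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Schur's theorem, the units modulo $n$ act on the $P$-polynomial orderings of the sets $S_i$. There are at most two such orderings by Lemma \ref{lem:known}(iv). This proves (i), and shows that $S$ has at most two images under the units.

If $s\in S$ has order $m$, then the $\varphi(m)$ generators of $\langle s\rangle$ lie in these images. Hence $\sqrt{m/2}\leq\varphi(m)\leq2k$, and $m\leq8k^2\leq k^4$. As $S$ generates $G$, each prime power dividing $n$ divides the order of some element of $S$. This proves (ii).

Suppose that $\mu=1$. If $s,s'\in S$ and $s+s'\in S_2$, then $s=s'$. So $2s\in S_2$ for some $s\in S$, and for $t\in S\setminus\{\pm s\}$ both $s+t$ and $s-t$ lie in $S$. Then $s$ and $s+t$ are two common neighbors of $0$ and $2s$, a contradiction.
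\end{proof}

\section{Distance-regular graphs with large $\mu$}\label{sec:3}

No group is involved in this section. Park, Koolen and Markowsky \cite{PKM13} proved that only finitely many distance-regular graphs with $k\geq3$ and $d\geq6$ have $k_2/k$ below a given bound. Koolen and Park \cite{KP13} proved the same for $v/k$, for all $d\geq3$ outside design type. Both papers use Godsil's multiplicity bound. We need a polynomial bound whose exponent does not depend on $d$.

\begin{prop}\label{prop:mu}
Let $\Gamma$ be a distance-regular graph with $k\geq3$ and $d\geq3$ that is not of design type. If $M\geq2$ and $\mu\geq k/M$, then $k\leq M^{50}$.
\end{prop}

For $d\geq6$ we use an approximate form of the bound of Delsarte, Goethals and Seidel for two-distance sets \cite{DGS77}, applied inside a ball of radius four.

\begin{proof}
Suppose that $k>M^{50}$. Note that $k_{i+1}\leq Mk_i$ for $i\geq1$.

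{\flushleft\bf Case A.} $d\geq6$.

Fix a vertex $x$. Let $Y_1$ be its neighborhood, and for $i=2,3,4$ let $Y_i$ be the ball of radius $i$ about $x$. For $i=1,2,3$, let $T_i$ be the submatrix of $A/k$ with rows $Y_{i+1}$ and columns $Y_i$. The squared Frobenius norm of $T_i$ is $|Y_i|/k$, which is at most $1$, $2M$, $2M^2$ for $i=1,2,3$.

Put $j=\lfloor\sqrt k/4\rfloor$. The singular value decomposition gives $T_i=R_i+Z_i$, where $R_i$ has rank at most $j$ and the operator norm of $Z_i$ satisfies $\|Z_i\|^2\leq|Y_i|/(k(j+1))$. Let $X=T_3T_2T_1$. Then
\[
X-Z_3Z_2Z_1=R_3T_2T_1+Z_3R_2T_1+Z_3Z_2R_1
\]
has rank at most $3j$. So the square of the $(3j+1)$-th largest singular value of $X$ is at most $4M^3/(j+1)^3$. Consequently the $k\times k$ matrix $W=kX^{T}X$ can be written as $W=L+E$, with $L$ and $E$ positive semidefinite and
\begin{equation}\label{eq:LE}
\mathrm{rank}\,L\leq3j,\qquad \|E\|\leq\frac{4M^3k}{(j+1)^3}\leq\frac{256M^3}{\sqrt k}.
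\end{equation}

Every neighbor of a vertex of $Y_i$ lies in $Y_{i+1}$. So, up to zero rows, $X$ consists of the columns of $(A/k)^3$ indexed by $Y_1$. Hence $W(y,z)=w_{\partial(y,z)}$, where $k^5w_l$ is the number of walks of length $6$ between two vertices at distance $l$. Clearly $0\leq w_l\leq1$.

Let $y,z$ be any vertices at distance $l\in\{1,2\}$. Then $2k^5(w_0-w_l)$ is the squared distance between the columns $y$ and $z$ of $A^3$. The number of vertices at distance $3$ from one of $y,z$ and at distance $3+l$ from the other is $2b_lb_{l+1}b_{l+2}/(c_2c_3)$, and this is at least $2\mu$ by \eqref{eq:bc}. At each such vertex, one column has entry $c_2c_3\geq\mu^2$ and the other has entry $0$. Therefore
\begin{equation}\label{eq:sep}
w_0-w_l\geq(\mu/k)^5\geq M^{-5}\qquad(l=1,2).
\end{equation}

Let $\circ$ denote the entrywise product and $J$ the all-ones matrix. Distinct vertices of $Y_1$ are at distance $1$ or $2$, so
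\begin{align*}
(w_0-w_1)(w_0-w_2)I&=(W-w_1J)\circ(W-w_2J)\\
&=F+(W+L)\circ E-(w_1+w_2)E,
\end{align*}
where $F=L\circ L-(w_1+w_2)L+w_1w_2J$. The rank of $F$ is at most $9j^2+3j+1<k$, so $F$ has a unit vector $f$ in its kernel. The matrices $W+L$ and $\|E\|I-E$ are positive semidefinite, and hence so is their entrywise product. The diagonal entries of $W+L$ are at most $2$, so $f^T((W+L)\circ E)f\leq2\|E\|$. Evaluating the displayed identity on $f$ and using \eqref{eq:LE} and \eqref{eq:sep}, we get $M^{-10}\leq512M^3/\sqrt k$. Thus $k\leq M^{44}$, a contradiction.

{\flushleft\bf Case B.} $d\leq5$.

Put $V=v/k$, so that $V\leq2M^{d-1}\leq M^d$. Let $l=4$ if $\Gamma$ is bipartite, and $l=3$ otherwise. Since $\Gamma$ is not of design type, $l\leq d$, and $\Gamma$ is not antipodal if $l=d$.

The entries of $A^2$ vanish at distance $l$. By \eqref{eq:spec},
\[
\sum_\theta m_\theta\theta^2u_l(\theta)=0,\qquad\mbox{while}\qquad\sum_\theta m_\theta\theta^2=vk.
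\]
The terms with $\theta=\pm k$ contribute at least $k^2$ to the first sum. So there is an eigenvalue $\theta\neq\pm k$ whose standard sequence has $u_l\leq-1/V$. By \eqref{eq:spec} and Lemma \ref{lem:known}(i),
\begin{equation}\label{eq:ui}
k_iu_i^2\leq V\sqrt k\qquad(0\leq i\leq d).
\end{equation}
If $l<d$, then $k\leq k_l\leq V^3\sqrt k$, so $k\leq M^{30}$, a contradiction.

Hence $l=d\leq4$. For $0<i<d$, \eqref{eq:ui} gives $|u_i|\leq V^{1/2}k^{-1/4}$. Comparing entries at distance $d$ in $A_dE_\theta=k_du_dE_\theta$ gives $k_du_d^2=\sum_ip^d_{di}u_i$. Here $p^d_{d0}=1$, $\sum_ip^d_{di}=k_d$ and $u_d<0$. Also $k_d\geq\sqrt k$ by Lemma \ref{lem:known}(iii). Therefore
\[
V^{-2}\leq u_d^2\leq k_d^{-1}+V^{1/2}k^{-1/4}\leq2V^{1/2}k^{-1/4}.
\]
Thus $k\leq16V^{10}\leq M^{44}$, again a contradiction.
\end{proof}

\section{Distance-regular Cayley graphs with large $\lambda$}\label{sec:4}

We now consider connection sets that are unions of a few large subgroups. The next proposition is in the spirit of the conjecture of Koolen and Bang \cite{KB10} on geometric distance-regular graphs; see also \cite{LK26}. The group allows a direct proof with a polynomial threshold. We begin with a lemma on uniform coverings.

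\begin{lemma}\label{lem:cover}
Let $K_1,\ldots,K_t$ be subgroups, not necessarily distinct, of an abelian group $U$ with $|U|>t^2$. If all nonzero elements of $U$ lie in the same number of the $K_j$, then each $K_j$ is $\{0\}$ or $U$.
\end{lemma}

\begin{proof}
Discarding the members equal to $U$, we may assume that all $K_j$ are proper and that $t\geq1$. Then $\sum_j\underline{K_j}=c\,\underline U+(t-c)[0]$ for some integer $c\geq0$. Apply a nontrivial character of $U$ that is trivial on $K_j$. Character sums over subgroups are non-negative, so $|K_j|\leq t-c\leq t$. Thus $c(|U|-1)\leq t(t-1)<|U|-1$, and $c=0$.
\end{proof}

\begin{prop}\label{prop:spread}
Let $\Cay(G,S)$ be distance-regular with $d\geq3$ and $G$ abelian. Suppose that $S\cup\{0\}=U_1\cup\cdots\cup U_\ell$, where the $U_i$ are subgroups of order greater than $\ell^4$ that intersect pairwise in $\{0\}$. Then either $G$ is elementary abelian, or $G=U_1\oplus\cdots\oplus U_\ell$, the $U_i$ have equal order, and $\ell=d$.
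\end{prop}

\begin{proof}
Note that $\ell\geq d\geq3$. Call the subgroups $U_i$ \textit{points}, and call the sum of two distinct points a \textit{span}. The common neighbors of $0$ and $x$ correspond to the ordered pairs $(s,s')\in S^2$ with $s+s'=x$.

For $0\neq x\in U_i$, counting these pairs gives
\begin{equation}\label{eq:lambda}
\lambda=|U_i|-2+|\{(j,h)\mid i,j,h\mbox{ distinct},\ x\in U_j+U_h\}|.
\end{equation}
Apply Lemma \ref{lem:cover} to the subgroups $U_i\cap(U_j+U_h)$ of $U_i$. It shows that a point either lies in a given span or meets it trivially. Suppose that $U_i\subseteq U_j+U_h$ with $i,j,h$ distinct. Then $U_i+U_j$ meets $U_h$ nontrivially, so $U_i+U_j=U_j+U_h$, and likewise $U_i+U_h=U_j+U_h$. Thus $U_i$ is the graph of an isomorphism $U_j\to U_h$. It also follows that every span is the sum of any two of its points.

Let $B$ be a span, with $q+1$ points. Any other span $B'$ meets some point of $B$ trivially, so $B\cap B'$ has index greater than $\ell^4$ in $B$. Each point of $B$ also has index greater than $\ell^4$ in $B$. There are fewer than $\ell^4$ points and spans altogether, so some $x\in B$ lies in no point and in no other span. Then $x\in S_2$, and counting pairs gives $\mu=q(q+1)$. Hence $q$ does not depend on $B$. Each span containing a given element of $S_2$ accounts for $q(q+1)$ pairs, so every element of $S_2$ lies in exactly one span. We conclude that
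\begin{equation}\label{eq:meet}
\mbox{the intersection of two distinct spans is $\{0\}$ or a point.}
\end{equation}

{\flushleft\bf Case A.} $q\geq2$.

All points are now isomorphic to one group $U$. Since $d\geq3$, the group $G$ is not a span, so some three points have a direct sum $W$. Two distinct spans inside $W$ intersect nontrivially, because $|U|^4>|W|$. By \eqref{eq:meet}, their intersection is a point.

We use von Staudt's construction of addition. For integers $\alpha,\beta,\gamma$, put $\langle\alpha,\beta,\gamma\rangle=\{(\alpha u,\beta u,\gamma u)\mid u\in U\}$. Every span has a third point, so we can identify $W$ with $U^3$ in such a way that
\[
\langle1,0,0\rangle,\quad\langle0,1,0\rangle,\quad\langle0,0,1\rangle,\quad\langle1,1,0\rangle,\quad\langle0,1,1\rangle
\]
are points. The identities
\begin{align*}
\langle1,0,-1\rangle&=(\langle1,0,0\rangle+\langle0,0,1\rangle)\cap(\langle1,1,0\rangle+\langle0,1,1\rangle),\\
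\langle1,m,-1\rangle&=(\langle1,m,0\rangle+\langle0,0,1\rangle)\cap(\langle1,0,-1\rangle+\langle0,1,0\rangle),\\
\langle1,m+1,0\rangle&=(\langle1,m,-1\rangle+\langle0,1,1\rangle)\cap(\langle1,0,0\rangle+\langle0,1,0\rangle)
\end{align*}
show by induction that $\langle1,m,0\rangle$ is a point for every $m\geq1$. Let $p$ be a prime dividing $|U|$. The points $\langle1,p,0\rangle$ and $\langle1,0,0\rangle$ intersect nontrivially, so they coincide. Hence $pU=0$. The points generate $G$, so $pG=0$.

{\flushleft\bf Case B.} $q=1$.

By \eqref{eq:lambda}, all points have the same order $N$. Regard the external direct sum of the $U_i$ as the vertex set of $H(\ell,N)$, and let $D$ be the kernel of the sum map onto $G$. We must show that $D=\{0\}$. Suppose not, and let $w$ be the least Hamming weight of a nonzero word in $D$. Any three points have a direct sum, so $w\geq4$. Put $e=\lfloor w/2\rfloor\geq2$.

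We use the design property of words of minimum weight, which goes back to Delsarte \cite{D73}. Let $y$ be a word of weight $e$, with image $\bar y\in G$. For $0\neq z\in D$, the weight of $y-z$ is at least $w-e\geq e$. It equals $w-e$ exactly when $z$ has weight $w$ and agrees with $y$ on the support of $y$. Let $\gamma(y)$ be the number of such $z$.

Walks in $\Cay(G,S)$ from $0$ to $\bar y$ lift uniquely to walks in $H(\ell,N)$ from $0$ to $y+D$. Hence $\partial(0,\bar y)=e$. Moreover, the number of walks of length $w-e$ from $0$ to $\bar y$ is $(w-e)!\,\gamma(y)$ plus the number of such walks from $0$ to $y$ in $H(\ell,N)$, and the latter number does not depend on $y$. By distance-regularity, $\gamma(y)$ is the same for all $y$ of weight $e$. It is positive for some $y$, and hence for all.

Fix a set of $e$ coordinates. There are $(N-1)^e$ words $y$ with this support, so at least $(N-1)^e$ words of weight $w$ in $D$ have a support containing it. By minimality of $w$, such a word is determined by its support and its entry in one of the fixed coordinates. Therefore
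\[
(N-1)^e\leq\ell^{\,w-e}(N-1)\leq\ell^{\,e+1}(N-1).
\]
As $e\geq2$, this gives $N-1\leq\ell^3$, contrary to $N>\ell^4$.
\end{proof}

Combining the two propositions gives the following criterion.

\begin{theorem}\label{thm:large}
Let $\Gamma=\Cay(G,S)$ be distance-regular with $d\geq3$ and $G$ abelian. Suppose that $\Gamma$ is not of design type. If $M\geq2$ is an integer with
\[
\max\{\lambda,\mu\}\geq k/M\qquad\mbox{and}\qquad k>M^{150},
\]
then $G$ is elementary abelian or $\Gamma$ is as in Theorem \ref{thm:main}(ii).
\end{theorem}

\begin{proof}
Proposition \ref{prop:mu}, applied with $M^3$, gives $\mu<k/M^3$. Hence $\lambda\geq k/M>M^2\mu$. In particular $(M+1)\lambda>k+M^2\mu$, so both hypotheses of Lemma \ref{lem:Metsch} hold. Let $U_1,\ldots,U_\ell$ be the lines through $0$. Then $\ell\leq M$, the sets $U_i\setminus\{0\}$ partition $S$, and $|U_i|>\lambda-M\mu>\lambda/2>M^4$.

Let $U$ be one of these lines. For each $x\in U$, the translate $U-x$ is a line through $0$. Since $|U|>\ell$, two of these translates coincide, so $U+h=U$ for some $h\neq0$. Then every $U-x$ with $x\in U$ contains the edge $\{0,h\}$, as does $U$. Hence $U-x=U$ for all $x\in U$, and $U$ is a subgroup. Now apply Proposition \ref{prop:spread}.
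\end{proof}

\section{Antipodal distance-regular Cayley graphs with diameter three or four}\label{sec:5}

In this section we use Fourier analysis on the characters that are nontrivial on the antipodal class, as in \cite{ZHL26}. The additional ingredient is a multiplier that inverts one Sylow subgroup and fixes its complement.

\begin{proof}[Proof of Theorem \ref{thm:index}]
Let $R=S_0\cup S_d$, which is a subgroup of $G$, and suppose that an odd prime $p$ divides $|R|$. We recall the following standard facts \cite[pp.~425, 431]{BCN89}.

If $d=3$, then $S$ has exactly one element in each coset of $R$ other than $R$. Moreover $k=\lambda+1+(|R|-1)\mu$, and
\begin{equation}\label{eq:d3}
\underline S^2=k[0]+(\lambda-\mu)\underline S+\mu(\underline G-\underline R).
\end{equation}
If $d=4$, then $G_0=S_0\cup S_2\cup S_4$ is a subgroup of index $2$, and $S$ has exactly one element in each coset of $R$ outside $G_0$. Moreover $k=|R|\mu=|G_0:R|$, and
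\begin{equation}\label{eq:d4}
\underline S^2=k[0]+\mu(\underline{G_0}-\underline R).
\end{equation}
In both cases $k_{d-1}=(|R|-1)k>k$, so $S$ is the only set $S_i$ of size $k$ that generates $G$. By Schur's theorem, $uS=S$ for every $u$ prime to $|G|$. Hence $\chi(\underline S)$ is an integer for every character $\chi$ of $G$.

Write $G=P\oplus H$, where $P$ is the Sylow $p$-subgroup. Put $\bar H=H/(R\cap H)$ and $m=|P:R\cap P|$, so that $m$ is a power of $p$. The multiplier that acts as $-1$ on $P$ and as $1$ on $H$ preserves $S$ and each coset $h+R$ with $h\in H$. So if such a coset meets $S$, then the unique common element lies in $H$. Thus $S\cap(H+R)=S\cap H$. Fix a nontrivial character $\eta$ of $R\cap P$. For every character $\psi$ of $\bar H$, regarded as a character of $H$, orthogonality gives
\begin{equation}\label{eq:avg}
\sum_{\chi}(\chi,\psi)(\underline S)=m\,\psi(\underline{S\cap H}),
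\end{equation}
where $\chi$ runs over the $m$ characters of $P$ that extend $\eta$.

{\flushleft\bf Case A.} $d=3$.

Put $T=S\cup\{0\}$. By \eqref{eq:d3}, for every character $\xi$ of $G$ that is nontrivial on $R$, the integer $\xi(\underline T)-1$ is a root of $X^2-(\lambda-\mu)X-k$. Write the roots as $x-1$ and $-y-1$, with $x>-y$. Then $\xi(\underline T)\in\{x,-y\}$, and $x,y$ are positive integers with
\[
xy=|R|\mu,\qquad k+1=xy+x-y.
\]
Let $\xi$ run over the $k+1$ extensions to $G$ of a fixed nontrivial character of $R$, and let $s\in S$. Since $T$ is a transversal of $R$ and $s\notin R$, orthogonality gives
\[
\sum_\xi(\xi(\underline T)+y)\,\overline{\xi(s)}=k+1.
\]
The left side is $x+y$ times an algebraic integer, so $x+y$ divides $k+1$.

Write $x=gx'$ and $y=gy'$ with $g=\gcd(x,y)$. We claim that $x'+y'$ divides $m$. If $\bar H$ is trivial, then $m=k+1$ and we are done. Otherwise take $\psi$ nontrivial. The set $T\cap H$ maps bijectively onto $\bar H$, so \eqref{eq:avg} gives $\sum_\chi(\chi,\psi)(\underline T)=0$. Hence $jx=(m-j)y$ for some integer $j$. That is, $j(x'+y')=my'$, and the claim follows.

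As $x'+y'\geq2$, we get $p\mid x'+y'$, and so $p\nmid x'y'$. Since $p\mid xy$, it follows that $p\mid g$. Therefore
\[
(k+1)/g=gx'y'+x'-y'\equiv2x'\not\equiv0\pmod p.
\]
This is impossible, because $x'+y'$ divides $(k+1)/g$.

{\flushleft\bf Case B.} $d=4$.

By \eqref{eq:d4}, each term on the left of \eqref{eq:avg} is $\pm\sqrt k$. As $m$ is odd, the sum is nonzero. Let $\bar H_0$ be the image of $H\cap G_0$ in $\bar H$. It has index $2$, and $S\cap H$ maps bijectively onto its other coset. If $\bar H_0$ were nontrivial, then a character $\psi$ that is nontrivial on $\bar H_0$ would make the right side of \eqref{eq:avg} zero. So $\bar H_0$ is trivial, and $k=|G_0:R|=m$.

Hence $k$, $\mu$, $|R|$ and $|G_0|$ are all odd. In particular, $s\mapsto2s$ is injective on $S$. Since $\underline S^2\equiv\sum_{s\in S}[2s]\pmod2$, exactly $k$ coefficients of $\underline S^2$ are odd. But by \eqref{eq:d4}, the number of odd coefficients is $1+|R|(k-1)>k$, a contradiction.
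\end{proof}

\section{Distance-regular Cayley graphs over abelian groups with large exponent}\label{sec:6}

Throughout this section, $G$ is an abelian group of exponent $n=\prod_pp^{a_p}$, and $\Gamma=\Cay(G,S)$ is a distance-regular graph with $k\geq3$ and $d\geq3$ that is not of design type. We need two lemmas showing that $\lambda$ or $\mu$ is large. The first rests on the congruence behind the Schur--Wielandt principle \cite[Chapter IV]{W64}.

\begin{lemma}\label{lem:socle}
Let $p$ be a prime dividing $n$. Then $\max\{\lambda,\mu\}\geq k/(2|G[p]|)$. Moreover, at least $k/4$ elements of $S$ have order divisible by $p$.
\end{lemma}

\begin{proof}
Call $s\in S$ \textit{isolated} if it is the only element of $S$ in $s+G[p]$. We claim that at most $k/2$ elements are isolated.

We have $\underline S^p\equiv\sum_{s\in S}[ps]\pmod p$, and $\underline S^p$ lies in the Schur ring. So the residue modulo $p$ of $|\{s\in S\mid ps=g\}|$ depends only on $\partial(0,g)$. Suppose that $s$ is isolated and $ps\in S_i$ with $i\geq1$. Then $S_i\subseteq pS$. Hence $k_i\leq k$, and $\langle S_i\rangle\subseteq pG\neq G$, so $\Gamma_i$ is disconnected.

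Suppose that $\Gamma$ is bipartite and $\langle S_i\rangle$ is one of its halves. Then $pG$ has index $2$, so $p=2$ and $i=2$. Now $k_2\leq k$ gives $c_2\geq b_1=k-1$, so $b_2\leq1<c_2$. By \eqref{eq:bc}, $d=3$, and $\Gamma$ is of design type, contrary to assumption. So by Lemma \ref{lem:known}(ii), $\Gamma$ is antipodal and $i=d$. As $\Gamma$ is not of design type, $t=\lfloor d/2\rfloor\geq2$. Lemmas \ref{lem:known}(iii) and \ref{lem:mult}(iii) then give $k_d=b_t/c_{d-t}\leq(k-2)/2$.

The map $s\mapsto ps$ is injective on isolated elements. Its image on them is contained in $\{0\}$, or else in a set $\{0\}\cup S_d$ of size at most $k/2$. This proves the claim.

Every element of $S$ that is not isolated is a common neighbor of $0$ and some $h\in G[p]\setminus\{0\}$. Hence $k/2\leq|G[p]|\max\{\lambda,\mu\}$. Finally, each coset of $G[p]$ contains at most one element of order prime to $p$. So at least half of the elements of $S$ that are not isolated have order divisible by $p$.
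\end{proof}

For a prime $p$ dividing $n$, put $N_p=(n/p)G$. This subgroup has order $p^f$, where $f\geq1$ is the number of cyclic factors of order $p^{a_p}$ in the Sylow $p$-subgroup. Hence
\begin{equation}\label{eq:layers}
\prod_{p\mid n}|N_p|^{a_p}\leq|G|\leq k^{d+1}.
\end{equation}
The second lemma uses a count of geodesics, in the manner of Babai and Szegedy \cite{BS92}.

\begin{lemma}\label{lem:top}
Let $p$ be a prime dividing $n$, with $p$ odd or $a_p\geq4$. Then $\max\{\lambda,\mu\}\geq k/(2d|N_p|)$.
\end{lemma}

\begin{proof}
If $a_p=1$, then $N_p=G[p]$, and Lemma \ref{lem:socle} applies. Otherwise $1+n/p$ is the square of a unit modulo $n$, so $(1+n/p)S=S$ by Lemma \ref{lem:mult}(i). Let $K=\{g\in G\mid(n/p)g=0\}$, a proper subgroup of $G$. For $s\in S\setminus K$, the element $h=-(n/p)s$ of $N_p$ is nonzero, and $s$ is a common neighbor of $0$ and $h$. Hence $|S\setminus K|\leq|N_p|\max\{\lambda,\mu\}$.

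It remains to show that $|S\setminus K|\geq k/(2d)$. For $i\geq1$, consider the sequences of $i$ elements of $S$ whose sum lies in $S_i$. Exactly $b_1\cdots b_{i-1}$ of them have a prescribed first term. Since $G$ is abelian, the same holds for any other position. Each element of $S_i\setminus K$ is the sum of $c_1\cdots c_i$ such sequences, and each of those has a term outside $K$. Thus
\[
|S_i\setminus K|\leq i\,|S\setminus K|\,\frac{b_1\cdots b_{i-1}}{c_1\cdots c_i}\leq\frac{d\,k_i}{k}\,|S\setminus K|.
\]
Summing over $i$ gives $|G|/2\leq|G\setminus K|\leq d\,|G|\,|S\setminus K|/k$, as required.
\end{proof}

We can now prove the results stated in Section \ref{sec:1}.

\begin{proof}[Proof of Theorem \ref{thm:valency}]
If $G$ is elementary abelian, then $k<|G|=|G[p]|$. Otherwise, Lemma \ref{lem:socle} and Theorem \ref{thm:large} give $k\leq(2|G[p]|)^{150}\leq|G[p]|^{300}$. The second bound follows from $|G|\leq k^{d+1}$ and $d+1\leq4d/3$.
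\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\Gamma$ is of design type, then $|G|$ is even, either because $\Gamma$ is bipartite or by Theorem \ref{thm:index}. So suppose that none of (i)--(iii) holds. Then $k\geq3$ and $\Gamma$ is not of design type. We show that both conditions in \eqref{eq:hyp} fail for $C=6\cdot10^6$. This is clear if $n$ is prime, so we may assume that $G$ is not elementary abelian.

We first bound $\Omega(n)$. Let $\Pi$ be the set of primes $q\mid n$ such that $q$ is odd or $a_q\geq4$. By Lemma \ref{lem:top} and Theorem \ref{thm:large},
\[
k\leq(2d|N_q|)^{150}\qquad\mbox{for all }q\in\Pi.
\]
Suppose that $k>(2d)^{300}$. Then $|N_q|>k^{1/300}$ for all $q\in\Pi$, and \eqref{eq:layers} gives
\[
\Omega(n)\leq3+\sum_{q\in\Pi}a_q\leq3+300(d+1).
\]
Suppose instead that $k\leq(2d)^{300}$. Then $n\leq|G|\leq(2d)^{300(d+1)}$, so the primes $q\geq\sqrt{2d}$ contribute at most $600(d+1)$ to $\Omega(n)$. By Lemma \ref{lem:mult}(ii), each smaller prime contributes at most $4\log_2k\leq1200\log_2(2d)$. Since $\log_2t\leq2\sqrt t$, we obtain
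\[
\Omega(n)\leq600(d+1)+1200\sqrt{2d}\,\log_2(2d)\leq5600d.
\]
In both cases $\Omega(n)\leq Cd$.

We next bound $n$. Let $\omega$ be the number of distinct primes dividing $n$, and recall that $p$ is the least of them. Theorem \ref{thm:valency} gives $k\leq p^{300r}$. Averaging the second statement of Lemma \ref{lem:socle} over the $\omega$ primes, we find an element of $S$ whose order has at least $\omega/4$ distinct prime divisors. By Lemma \ref{lem:mult}(ii), $p^{\omega/4}\leq k^4$, and so $\omega\leq4800r$. The same lemma gives
\[
n\leq k^{4\omega}\leq p^{300r\cdot19200r}\leq p^{Cr^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
Let $n$ be counted by $f_r(x)$, with $n>\sqrt x$. By Theorem \ref{thm:main}, $n$ has no prime factor below $z=x^{1/(2Cr^2)}$. The upper bound sieve \cite{HR74} shows that the number of such $n\leq x$ is $O(x/\log z)=O_r(x/\log x)$.

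Conversely, for every prime $q$, the bilinear forms graph on the $3\times3$ matrices over $\mathbb F_q$ is a primitive distance-regular Cayley graph of diameter $3$ over $\Z_q^9$ \cite[Section 9.5]{BCN89}. It has $\mu=q(q+1)$, so it is neither a cycle nor a Hamming graph. Hence, for $r\geq9$, $f_r(x)$ is at least the number of primes up to $x$.
\end{proof}

\end{document}
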